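\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title[Elementary equivalence by counting conjugacy classes]{Elementary equivalence of graph products of finite abelian groups by counting conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casals-Ruiz, Kazachkov and Remeslennikov that the $\exists\forall$-theory of a graph product of finite abelian groups determines its marked graph. The proof consists of the pigeonhole principle, applied to conjugacy classes of torsion elements, and one determinant for each prime.
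\end{abstract}
\maketitle

How much of a group can be read from the first-order sentences it satisfies depends greatly on the class in which the question is asked. For abelian groups the answer was given by W.~Szmielew (1955). For non-abelian free groups not even the rank can be read, by the work of O.~Kharlampovich and A.~Miasnikov (2006) and of Z.~Sela (2006).

Graph products of finite abelian groups, among them the right-angled Coxeter groups, lie at the other extreme. M.~Casals-Ruiz, I.~Kazachkov and V.~Remeslennikov \cite{CKR} proved that two such groups with the same $\exists\forall$-theory have isomorphic marked graphs. They take a tuple satisfying a suitable formula and, using block decompositions and the description of centralisers, modify it three times, until its entries lie in vertex groups.

Two later proofs concern full elementary equivalence. Casals-Ruiz, Kazachkov and J.~de la Nuez Gonz\'alez \cite{CKN} treat all finite vertex groups, as a consequence of a general interpretability theorem that relies on actions on trees. S.~Andr\'e and G.~Paolini \cite{AP} treat even Coxeter groups. This covers the right-angled case, but not cyclic vertex groups of order greater than two.

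In this note we prove the theorem of \cite{CKR} in full, without modifying any tuple. Our sentence asks only for a homomorphism that keeps non-conjugate torsion elements non-conjugate. Once such homomorphisms exist in both directions, counting shows that the image of each meets every conjugacy class of torsion elements. They are therefore onto on abelianisations, and a non-zero term of a determinant matches the vertices. We need no normal form for graph products, no centralisers and no rigidity theorem. The one result quoted in the proof is that a finite subgroup of an amalgam is conjugate into a factor.

The ingredients have precedents. Comparing two marked graphs by means of a sentence and a determinant is the plan of \cite{CKR}. Sentences that preserve non-conjugacy, and the counting that goes with them, have been used for finite subgroups by Andr\'e \cite{A1,A2}; see also \cite[Section 5]{CPP}. M.~Gutierrez and A.~Piggott \cite[Sections 4 and 5]{GP} use a determinant modulo $p$ to match the factors of isomorphic finite abelian groups, and they too conclude by counting edges. The simplification here is to count first. The determinant can then be applied to the whole group at once, and to a homomorphism that is not known to be injective or surjective.

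\section{Preliminaries}
\subsection{Graph products of groups}
Attach a group to each vertex of a finite simplicial graph. The \emph{graph product} \cite{Green} is the free product of these groups modulo the relations that make the groups at adjacent vertices commute.

Suppose that the vertex groups are finite abelian, and split each of them into non-trivial cyclic factors of prime power order. Take one new vertex for each factor, marked by its order, and join two new vertices if they come from equal or adjacent old ones. The result is the \emph{marked graph} $\cG$ of the graph product $\GG$. If $V$ is its vertex set and $m(v)>1$ is the prime power marking $v$, then
\begin{equation}\label{eq:pres}
\GG=\langle\, V \mid v^{m(v)}=1 \text{ for } v\in V,\ \ [u,v]=1 \text{ for adjacent } u,v \,\rangle .
\end{equation}
An \emph{isomorphism} of marked graphs is a graph isomorphism that preserves the marks.

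For $U\subseteq V$, let $\GG_U$ be the group defined by the full subgraph on $U$. The natural map $\GG_U\to\GG$ has a left inverse, which kills the vertices outside $U$, so we regard $\GG_U$ as a subgroup of $\GG$. In particular, $v$ has order $m(v)$, and there is a retraction $\pi_v\colon\GG\to\langle v\rangle$ killing all other vertices. A \emph{clique} is a set $U$ of pairwise adjacent vertices. For a clique $U$ the group $\GG_U$ is finite.

The first assertion of the next lemma is due to Green \cite{Green}. We include the standard proof. It uses the fact that every finite subgroup of an amalgamated free product $A*_CB$ is conjugate to a subgroup of $A$ or of $B$ \cite[Section I.4.3]{Serre}.

\begin{lem}\label{lem:finite}
Every finite subgroup $F$ of $\GG$ is conjugate into $\GG_U$ for some clique $U$. Consequently,
\begin{itemize}
\item[(a)] $\GG$ has finitely many conjugacy classes of torsion elements;
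\item[(b)] the vertices $v$ with $\pi_v(F)\ne1$ are pairwise adjacent.
\end{itemize}
\end{lem}
\begin{proof}
Use induction on $|V|$. If $V$ is a clique, take $U=V$. Otherwise choose distinct non-adjacent vertices $u,v$. No relation in \eqref{eq:pres} involves both, so $\GG$ is the amalgam of $\GG_{V\setminus\{u\}}$ and $\GG_{V\setminus\{v\}}$ over $\GG_{V\setminus\{u,v\}}$. Conjugate $F$ into a factor and apply the induction hypothesis there.

Part (a) follows because there are finitely many cliques and each generates a finite group. Part (b) follows because, for $v\notin U$, the map $\pi_v$ kills every conjugate of $\GG_U$.
\end{proof}

\subsection{First-order logic}
We work in the language $\{\cdot,{}^{-1},1\}$. An \emph{$\exists\forall$-sentence} is one of the form $\exists \bar x\,\forall \bar y\,\Psi(\bar x,\bar y)$, where $\Psi$ is a Boolean combination of equations. Two groups are \emph{elementarily equivalent} if they satisfy the same sentences, and \emph{$\exists\forall$-equivalent} if they satisfy the same $\exists\forall$-sentences. The notation $K\models\Phi$ means that $\Phi$ is true in the group $K$.

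\section{Elementary equivalence of graph products}
Let $\GG$ and $\HH$ be graph products of finite abelian groups, whose marked graphs $\cG$ and $\cH$ have vertex sets $V=\{v_1,\dots,v_k\}$ and $W$. We write $m$ for the marks of both.

By Lemma \ref{lem:finite}(a) there are words $t_1,\dots,t_n$ in $v_1,\dots,v_k$ that represent each conjugacy class of torsion elements of $\GG$ exactly once. Let $\Phi_\GG$ be the $\exists\forall$-sentence saying that there is a tuple $\bar x=(x_1,\dots,x_k)$ such that
\begin{enumerate}
\item $\bar x$ satisfies the relations in \eqref{eq:pres};
\item for all $y$, we have $y^{-1}t_i(\bar x)\,y\ne t_j(\bar x)$ whenever $1\le i<j\le n$.
\end{enumerate}
Thus $K\models\Phi_\GG$ if and only if some homomorphism $\GG\to K$ sends non-conjugate torsion elements to non-conjugate elements. The identity map shows that $\GG\models\Phi_\GG$. The sentence $\Phi_\HH$ is defined in the same way.

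\begin{prop}\label{prop:main}
If $\HH\models\Phi_\GG$ and $\GG\models\Phi_\HH$, then there is an injection $f\colon W\to V$ such that $m(w)$ divides $m(f(w))$ for all $w\in W$, and $w,w'$ are adjacent whenever $f(w),f(w')$ are.
\end{prop}
\begin{proof}
Let $\varphi\colon\GG\to\HH$ be a homomorphism given by $\Phi_\GG$. It maps the set of conjugacy classes of torsion elements of $\GG$ injectively to that of $\HH$. The sentence $\Phi_\HH$ gives an injection in the other direction. The two sets are finite, so both injections are onto. In particular, every $w\in W$ is conjugate to an element of $\varphi(\GG)$.

Fix a prime $p$, and let $W_p$ be the set of vertices of $\cH$ marked by powers of $p$. Let $\rho\colon\HH\to\FF_p^{W_p}$ be the homomorphism sending the vertices in $W_p$ to the standard basis and the other vertices to $0$. Conjugate elements have the same image under $\rho$, so $\rho\varphi$ is onto. Hence some $|W_p|$ of the vectors $\rho\varphi(v)$, $v\in V$, form a basis. The expansion of their determinant has a non-zero term. This term gives an injection $f\colon W_p\to V$ such that, for each $w\in W_p$, the $w$-coordinate of $\rho\varphi(f(w))$ is non-zero. Equivalently,
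\begin{equation}\label{eq:gen}
\pi_w\bigl(\varphi(f(w))\bigr)\ \text{ generates }\ \langle w\rangle .
\end{equation}
It follows that $m(w)$ divides $m(f(w))$. In particular, $m(f(w))$ is a power of $p$. So the injections obtained for different primes have disjoint images, and together they form an injection $f\colon W\to V$.

If $f(w)$ and $f(w')$ are adjacent, then $F=\varphi(\langle f(w),f(w')\rangle)$ is finite. By \eqref{eq:gen}, both $\pi_w(F)$ and $\pi_{w'}(F)$ are non-trivial. So $w$ and $w'$ are adjacent by Lemma \ref{lem:finite}(b).
\end{proof}

\begin{cor}\label{cor:main}
If $\HH\models\Phi_\GG$ and $\GG\models\Phi_\HH$, then the marked graphs $\cG$ and $\cH$ are isomorphic.
\end{cor}
\begin{proof}
The hypothesis is symmetric, so Proposition \ref{prop:main} gives injections both ways, and $f$ is a bijection. Its inverse sends edges to edges and does not increase marks. Thus $\cH$ has at least as many edges as $\cG$, and the sum of its marks is at most that of $\cG$. By symmetry both inequalities are equalities. Hence $f^{-1}$ is onto on edges and preserves every mark.
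\end{proof}

\begin{thm}[Casals-Ruiz, Kazachkov and Remeslennikov \cite{CKR}]\label{thm:main}
For graph products $\GG$ and $\HH$ of finite abelian groups, with marked graphs $\cG$ and $\cH$, each of the following conditions implies the others:
\begin{itemize}
\item $\cG$ and $\cH$ are isomorphic as marked graphs;
\item $\GG$ and $\HH$ are isomorphic;
\item $\GG$ and $\HH$ are elementarily equivalent;
\item $\GG$ and $\HH$ are $\exists\forall$-equivalent.
\end{itemize}
\end{thm}
\begin{proof}
Each condition clearly implies the next. Since $\GG\models\Phi_\GG$ and $\HH\models\Phi_\HH$, the last gives $\HH\models\Phi_\GG$ and $\GG\models\Phi_\HH$. Corollary \ref{cor:main} then gives the first.
\end{proof}

Right-angled Coxeter groups are the case in which every mark is $2$. The equivalence of the first two conditions is the abelian case of Radcliffe's rigidity theorem \cite{Radcliffe}, which is thus reproved along the way. Note also that sentences with a single universal quantifier suffice.

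\begin{rem}
The closing remark of \cite{CKR} predicts that the theorem extends to arbitrary finite vertex groups, and \cite{CKN} confirms this for elementary equivalence. The sentence above shows that \emph{$\exists\forall$-equivalent graph products $\GG,\HH$ of arbitrary finite groups are isomorphic}. The argument, which is not needed for Theorem \ref{thm:main}, adapts the replacement of images by shortest conjugates in \cite[Section 4]{GP}.

The first assertion of Lemma \ref{lem:finite} and part (a) keep their proofs, and $\Phi_\GG$ can be written from any finite presentation. So there are homomorphisms $\varphi\colon\GG\to\HH$ and $\psi\colon\HH\to\GG$ that keep non-conjugate torsion elements non-conjugate. Let $T(\HH)$ be the union of the subgroups $\HH_U$ over all cliques $U$; it is a finite generating set. Let $\pi$ be the natural map from $\HH$ to the direct product of its vertex groups. The \emph{support} of $h\in\HH$, that is, the set of vertices at which $\pi(h)$ is non-trivial, is invariant under conjugation. An element of $T(\HH)$ with support $U$ lies in $\HH_U$, so $\pi$ is injective on $T(\HH)$. The same applies to $\GG$.

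For each clique $U$ of $\GG$, choose a clique $U'$ of $\HH$ and $h\in\HH$ with $h^{-1}\varphi(\GG_U)h\subseteq\HH_{U'}$. After multiplying $h$ on the right by an element of $\HH_{U'}$, we may assume that its support misses $U'$. Then $\pi(h)$ commutes with $\pi(\HH_{U'})$, so the map $\varphi_U\colon g\mapsto h^{-1}\varphi(g)h$ on $\GG_U$ satisfies $\pi\varphi_U=\pi\varphi|_{\GG_U}$. As $\pi$ is injective on $T(\HH)$, the maps $\varphi_U$ agree on overlaps. Every defining relation of $\GG$ holds in some $\GG_U$, so they extend to a homomorphism $\varphi'\colon\GG\to\HH$. It sends each $g\in T(\GG)$ to a conjugate of $\varphi(g)$ lying in $T(\HH)$.

Suppose that $\varphi'(s)=\varphi'(t)$ with $s,t\in T(\GG)$. Then $s$ and $t$ are conjugate, so they have the same support and $s^{-1}t\in T(\GG)$. Hence $\varphi(s^{-1}t)=1$, which forces $s=t$. Thus $\varphi'$ is injective on $T(\GG)$. Construct $\psi'$ likewise. Then $\psi'\varphi'$ and $\varphi'\psi'$ permute finite generating sets, so each has a power equal to the identity. Therefore $\varphi'$ is an isomorphism.
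\end{rem}

\end{document}
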